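# The discrete Fréchet distance under translation, without arrangements or parametric search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Avraham, Kaplan and Sharir showed that the discrete Fréchet distance under translation of two planar sequences of lengths $m\le n$ can be computed in $O(m^3n^2(1+\log(n/m))\log(m+n))$ time. We give a short, self-contained proof. The algorithm is deterministic, needs no general position assumption, and uses only a binary tree, merge sort and linear-time medians. Its running time is $O(m^3n^2\log^2 n/\log(2m))$, which is never worse than the original bound.

## 1. Introduction

Let $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_n)$ be sequences of points in the Euclidean plane, with $m\le n$ and $n\ge2$. A *path* is a sequence of cells of the grid $[m]\times[n]$ that goes from $(1,1)$ to $(m,n)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. The discrete Fréchet distance under translation is

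$$\delta^*=\min_{t\in\mathbb R^2}\ \min_{\text{paths }\gamma}\ \max_{(i,j)\in\gamma}\|p_i-q_j-t\|.$$

We work in the usual real RAM with arithmetic and square roots. Logarithms are binary.

### Previous results

Jiang, Xu and Zhu [JXZ] computed $\delta^*$ in $O(m^3n^3\log(m+n))$ time. Ben Avraham, Kaplan and Sharir [BKS] improved this to

$$O\big(m^3n^2(1+\log(n/m))\log(m+n)\big).\tag{1}$$

For $m=n$, Bringmann, Künnemann and Nusser [BKN] obtained the faster bound $\tilde O(n^{14/3})$ by adding further layers to the method of [BKS]. One can also replace the data structure of [BKS] by a general one for dynamic planar reachability [DS, KW]. The cost per update is then a fixed power of $mn$, which does not give (1) for small $m$. All of these improvements over [JXZ] traverse an arrangement of disks and then apply parametric search.

### What is new

**Theorem.** *For every input, $\delta^*$ and an optimal translation can be computed deterministically in time*

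$$O\!\left(m^3n^2\,\frac{\log^2 n}{\log(2m)}\right).$$

This implies (1), because

$$\frac{\log n}{\log(2m)}=\frac{\log m+\log(n/m)}{1+\log m}\le 1+\log(n/m).$$

For $m=n^c$ with fixed $0<c<1$, it improves (1) by a factor of $\log n$. It does not improve on [BKN] for $m=n$. The main contribution is the simpler proof:

| Proof in [BKS] | This proof |
|---|---|
| Builds and traverses an arrangement of disks, in general position | Sweeps sorted intervals, with ties allowed |
| Uses a two-dimensional block decomposition, with a second structure on top for $m<n$ | Uses one binary tree over the columns |
| Uses parametric search [M83] with Cole's refinement [C], on a parallel sort of logarithmic depth such as [AKS] | Takes medians of matrix diagonals |

Two observations make this possible. First, the candidate values of $\delta^*$ form matrices in which *the median of the diagonal is an approximate median of the whole matrix* (Lemma 3). This replaces parametric search. Second, $\delta^*$ is the minimum of at most $mn$ quantities that can be tested separately. Locating it among $O(m)$ thresholds therefore costs asymptotically no more than comparing it with one. This saving pays for a slower and much plainer data structure.

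The only outside facts we use are merge sort and the computation of medians and weighted medians in deterministic linear time [CLRS, §9.3 and Problem 9-2]. A *weighted median* of a list of positively weighted numbers is a member $\mu$ such that the members $\le\mu$ carry at least half the weight, and so do the members $\ge\mu$.

### Credit for ideas

The interval description of reachability in Lemma 1 goes back to Alt and Godau [AG]. It is used in [BKS], and for strips of columns in [BFFF]. Our algebraic formulation is akin to connected row-convex constraints [DBV]. Sweeping around each input point is classical [CL].

Treating candidates as inversions comes from slope selection [Ma]. Katz and Sharir [KS] cover candidates by complete bipartite graphs and sample each graph with an expander. Lemma 3 shows that here a single diagonal suffices, by a pairing argument in the spirit of [M85]. Finding a minimum by threshold tests is studied in [GGKLS]. No result of these papers is assumed below.

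## 2. Maintaining a path

**Lemma 1.** *Let each cell of the grid be free or blocked. After $O(mn)$ preprocessing, we can maintain whether there is a path of free cells in $O(m\log n)$ time per change of a cell.*

*Proof.* Define relations on $[m]$ by

$$V_j=\{(x,y): x\le y\text{ and the cells }(x,j),\dots,(y,j)\text{ are free}\},\qquad H=\{(x,y): y-x\in\{0,1\}\}.$$

Write $RS=\{(x,z):(x,y)\in R\text{ and }(y,z)\in S\text{ for some }y\}$. A free path exists if and only if

$$(1,m)\in V_1HV_2H\cdots HV_n.$$

Call a relation a *lattice* if it is closed under coordinatewise minimum and maximum. To verify this, it suffices to consider members $(x,y),(x',y')$ with $x<x'$ and $y>y'$. The relation $H$ has no two such members. In $V_j$ they satisfy $x<x'\le y'<y$, so $(x,y'),(x',y)\in V_j$. Thus $H$ and $V_j$ are lattices. The transpose of a lattice is a lattice. So is a product of lattices: take the minimum, or the maximum, of the two middle elements.

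For a lattice $R$ and $x\in\operatorname{dom}R$, let $R^-(x)$ and $R^+(x)$ be the least and greatest elements of $R(x)=\{y:(x,y)\in R\}$. Closure under minimum and maximum makes both functions nondecreasing. Moreover,

$$R(x)=[R^-(x),R^+(x)]\cap\operatorname{ran}R.\tag{2}$$

Indeed, suppose that $(x',y)\in R$ and that $y$ lies in this interval. If $x'\ge x$, then $(x,y)$ is the minimum of $(x',y)$ and $(x,R^+(x))$. Otherwise it is the maximum of $(x',y)$ and $(x,R^-(x))$.

The *summary* of $R$ consists of the tables of $R^\pm$ and $(R^T)^\pm$. These also record $\operatorname{dom}R$ and $\operatorname{ran}R$. Given the summaries of $R$ and $S$, put $Y=\operatorname{ran}R\cap\operatorname{dom}S$. By (2), for $x\in\operatorname{dom}R$ the set $(RS)(x)$ is the union of the nonempty sets $S(y)$ over

$$y\in[R^-(x),R^+(x)]\cap Y.$$

If there is no such $y$, then $x\notin\operatorname{dom}(RS)$. Otherwise let $y_1$ be the first and $y_2$ the last. Monotonicity gives

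$$(RS)^-(x)=S^-(y_1),\qquad (RS)^+(x)=S^+(y_2).$$

After two scans to tabulate successors and predecessors in $Y$, this takes constant time per $x$. The same procedure handles $(RS)^T=S^TR^T$. So summaries can be multiplied in $O(m)$ time.

The summary of $H$ or $V_j$ is found in $O(m)$ time by scanning. Place the $2n-1$ factors at the leaves of a balanced binary tree, and store at each node the summary of the product below it. Changing a cell affects one leaf and its $O(\log n)$ ancestors. A free path exists if and only if the root relation $R$ has $R^+(1)=m$. ∎

## 3. Rotating a disk about a point

Assign to cell $(i,j)$ the point $p_i-q_j$. Let $C$ be the set of these points, so $|C|\le N:=mn$. Let $C_\gamma$ be the set of points of a path $\gamma$. Then $\delta^*$ is the least radius of a closed disk containing some $C_\gamma$.

Every $C_\gamma$ contains $o=p_1-q_1$. Hence $\delta^*=0$ exactly when the cells with point $o$ contain a path, and then $o$ is an optimal translation. We check this by Lemma 1, and from now on assume $\delta^*>0$.

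Call the points of $C\setminus\{o\}$ *anchors*. Fix an anchor $a$, and measure directions from that of $o-a$. For $b\in C\setminus\{a\}$, let $\phi_b\in(-\pi,\pi]$ be the direction of $b-a$, and let $d_b=\|b-a\|/2$. Let $D(\theta,r)$ be the disk of radius $r$ whose center lies at distance $r$ from $a$ in direction $\theta$. It has $a$ on its boundary. By the law of cosines,

$$b\in D(\theta,r)\iff r\cos(\theta-\phi_b)\ge d_b.\tag{3}$$

Accordingly, for $r\ge d_b$ define the real interval $I_b(r)=[\ell_b(r),u_b(r)]$ by

$$\ell_b(r)=\phi_b-\arccos(d_b/r),\qquad u_b(r)=\phi_b+\arccos(d_b/r).$$

For $0\le r<d_b$, put $\ell_b(r)=+\infty$ and $u_b(r)=-\infty$, so that $I_b(r)$ is empty. For $b,c\in C\setminus\{a\}$, possibly equal, define

$$\rho_a(b,c)=\min\{r:\ell_b(r)\le u_c(r)\},\qquad\text{where }\min\emptyset=\infty.$$

The function $u_c-\ell_b$ is continuous and strictly increasing for $r\ge\max(d_b,d_c)$. Therefore

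$$\rho_a(b,c)\le r\iff \ell_b(r)\le u_c(r),\tag{4}$$

$$\rho_a(b,c)<r\iff d_b,d_c<r\ \text{ and }\ \ell_b(r)<u_c(r).\tag{5}$$

No trigonometric operations are needed. Store an angle $\theta$ as $(\cos\theta,\sin\theta,\lfloor2\theta/\pi\rfloor)$. The angles above can then be formed, added and compared in constant time.

Each $\rho_a(b,c)$ also takes constant time. It equals $r_0=\max(d_b,d_c)$ if $\ell_b(r_0)\le u_c(r_0)$. Otherwise $\phi_b>\phi_c$, and $u_c-\ell_b$ increases from a negative value towards $\pi-(\phi_b-\phi_c)$. If $\phi_b-\phi_c\ge\pi$, the value is $\infty$. If not, it is the circumradius of the triangle $abc$, because $\ell_b(r)=u_c(r)=\theta$ puts all three points on the boundary of $D(\theta,r)$.

Finally, put

$$\delta_a=\min_\gamma\ \max_{b,c\in C_\gamma\setminus\{a\}}\rho_a(b,c).$$

**Lemma 2.** *We have $\delta^*=\min_a\delta_a$. Given an anchor $a$ and $r\ge0$, we can test whether $\delta_a\le r$ in $O(Nm\log n)$ time.*

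*Proof.* By (4), $\delta_a\le r$ if and only if, for some path $\gamma$, the intervals $I_b(r)$ with $b\in C_\gamma\setminus\{a\}$ have a common point $\theta$. In that case $C_\gamma\subseteq D(\theta,r)$ by (3). Hence $\delta^*\le\delta_a$.

Conversely, take an optimal path $\gamma$ and the smallest disk containing $C_\gamma$. At least two distinct points of $C_\gamma$ lie on its boundary, so one of them is an anchor $a$. The disk contains $o$, so it is $D(\theta,\delta^*)$ for some $|\theta|<\pi/2$. Each $b\in C_\gamma\setminus\{a\}$ satisfies $|\theta-\phi_b|<3\pi/2$ and $\cos(\theta-\phi_b)\ge d_b/\delta^*>0$. Hence $\theta\in I_b(\delta^*)$, and so $\delta_a\le\delta^*$.

For the test, start with only the cells of $a$ free. Process the endpoints of the nonempty intervals $I_b(r)$ in increasing order, taking lower endpoints first in a tie. Free the cells of $b$ at $\ell_b(r)$, and block them at $u_b(r)$.

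If a free path ever appears, its intervals all contain the current endpoint. Conversely, if the intervals of a path have a common point, the path is free just after the last of their lower endpoints is processed. There are at most $2N$ cell changes, so Lemma 1 gives the time bound. ∎

## 4. Splitting the candidates

A *candidate* is a triple $(a,b,c)$, where $a$ is an anchor and $b,c\in C\setminus\{a\}$. Its *value* is $\rho_a(b,c)$. There are at most $N^3$ candidates, and by Lemma 2 one of them has value $\delta^*$. We now find approximate medians of candidates without listing them.

**Lemma 3.** *Fix an anchor $a$ and nonempty sets $A,B\subseteq C\setminus\{a\}$. In $O(|A|+|B|)$ time we can find a value $\mu$ of $\rho_a$ on $A\times B$ such that at least $1/16$ of the pairs in $A\times B$ have value $\le\mu$, and at least $1/16$ have value $\ge\mu$.*

*Proof.* Write $\rho=\rho_a$. For all $b,b',c,c'$,

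$$\min\{\rho(b,c'),\rho(b',c)\}\le\max\{\rho(b,c),\rho(b',c')\}.\tag{6}$$

To see this, let $r$ be the right side, which we may assume finite. By symmetry, assume $\ell_b(r)\le\ell_{b'}(r)$. Then $\ell_b(r)\le\ell_{b'}(r)\le u_{c'}(r)$ by (4), so $\rho(b,c')\le r$.

Let $s=\max(|A|,|B|)$ and $t=\min(|A|,|B|)$. List $A$ as $b_1,\dots,b_s$ and $B$ as $c_1,\dots,c_s$, repeating the smaller set cyclically. Consider the matrix $M_{ij}=\rho(b_i,c_j)$. Compute only its diagonal, and let $\mu$ be a median diagonal entry.

By (6), and by (6) with $c$ and $c'$ exchanged,

$$\min(M_{ij},M_{ji})\le\max(M_{ii},M_{jj}),\qquad \max(M_{ij},M_{ji})\ge\min(M_{ii},M_{jj}).$$

At least $s/2$ indices $i$ have $M_{ii}\le\mu$. By the first inequality, at least half the entries of the principal submatrix on these indices are $\le\mu$. That is at least $s^2/8$ entries. Each pair of $A\times B$ accounts for at most $\lceil s/t\rceil\le2s/t$ entries of $M$, so at least $st/16$ pairs have value $\le\mu$. The second inequality gives the same count for values $\ge\mu$. ∎

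Let $K(\alpha,\beta)$ be the number of candidates with value in the open interval $(\alpha,\beta)$.

**Lemma 4.** *Given $0\le\alpha<\beta<\infty$, in $O(N^2\log n)$ time we can either report that $K(\alpha,\beta)=0$ or, if it is positive, find $\mu\in(\alpha,\beta)$ with*

$$\max\{K(\alpha,\mu),K(\mu,\beta)\}\le\tfrac{63}{64}K(\alpha,\beta).$$

*Proof.* Fix an anchor $a$, and call $(b,c)$ *live* if $\alpha<\rho_a(b,c)<\beta$. By (4) and (5), we may discard all points $b$ with $d_b\ge\beta$, and a remaining pair is live exactly when

$$u_c(\alpha)<\ell_b(\alpha)\quad\text{and}\quad\ell_b(\beta)<u_c(\beta).$$

List the remaining functions $\ell_b$ and $u_c$ in increasing order of their values at $\alpha$, putting the $\ell$'s first in a tie. The first condition now says that $u_c$ precedes $\ell_b$.

Merge-sort this list by the values at $\beta$. For each live pair there is exactly one merge with $u_c$ in the left half and $\ell_b$ in the right half. Consider one merge, and let $u_{c_1},u_{c_2},\dots$ be the $u$'s of its left half, in decreasing order at $\beta$. For each $\ell_b$ in the right half, the pair $(b,c_i)$ is live exactly when $i\le k_b$, for some $k_b\ge0$. One simultaneous scan of the two sorted halves finds all the $k_b$. Form those of the *blocks*

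$$A\times B=\{b:t\le k_b<2t\}\times\{c_1,\dots,c_t\},\qquad t=1,2,4,\dots,$$

that are nonempty. They are disjoint, contain only live pairs, and contain at least half the live pairs of this merge. The sets $A$ are disjoint and the sizes $|B|$ grow geometrically, so the sum of $|A|+|B|$ is linear in the size of the merge.

Do this for all merges and all anchors. The time, and the total of $|A|+|B|$, are $O(N^2\log n)$. If there is no block, then $K(\alpha,\beta)=0$. Otherwise apply Lemma 3 to each block, give the resulting value weight $|A||B|$, and let $\mu$ be a weighted median of these values. Then $\mu\in(\alpha,\beta)$.

The blocks hold at least half of the $K(\alpha,\beta)$ candidates. At least half of those lie in blocks whose chosen value is $\le\mu$. In each such block, at least $1/16$ of the candidates have value $\le\mu$. So at least $1/64$ of the $K(\alpha,\beta)$ candidates have value $\le\mu$. Symmetrically, at least $1/64$ have value $\ge\mu$. ∎

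## 5. Proof of the theorem

We maintain the invariant $\alpha<\delta^*\le\beta$, starting with $\alpha=0$ and $\beta=\max_{b\in C}\|b-o\|$. Put $k=1+\lfloor\log m\rfloor$, and repeat the following round.

1. If Lemma 4 reports $K(\alpha,\beta)=0$, return $\beta$.
2. Split $(\alpha,\beta)$ by Lemma 4, recursively to depth $k$, leaving pieces without candidates unsplit. This gives $\alpha=r_0<r_1<\dots<r_s=\beta$ with $s\le2^k\le2m$.
3. Set $i=s$. For each anchor $a$ in turn, decrease $i$ by one as long as the test of Lemma 2 finds $\delta_a\le r_{i-1}$.
4. Replace $(\alpha,\beta)$ by $(r_{i-1},r_i)$.

**Correctness.** In step 3 the index $i$ never reaches $0$, since $\delta_a\ge\delta^*>r_0$. The inequality $\delta^*\le r_i$ holds throughout. When we finish with an anchor $a$, we have $\delta_a>r_{i-1}$, and this stays true as $i$ decreases. So at the end of step 3,

$$r_{i-1}<\min_a\delta_a=\delta^*\le r_i,$$

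and the invariant is preserved. Since $\delta^*$ is the value of a candidate, $K(\alpha,\beta)=0$ forces $\delta^*=\beta$.

**Running time.** A round uses Lemma 4 at most $2m$ times. It makes at most $N+2m$ tests, since each anchor fails one test and each successful test decreases $i$. Thus a round takes $O(N^2m\log n)$ time.

Initially $K(\alpha,\beta)\le N^3\le n^6$, and each round multiplies it by at most $(63/64)^k$. The number of rounds is therefore

$$O\!\left(1+\frac{\log n}{k}\right)=O\!\left(\frac{\log n}{\log(2m)}\right).$$

Since $N=mn$, the total time is $O(m^3n^2\log^2n/\log(2m))$.

To find an optimal translation, test every anchor once more at $r=\delta^*$. Some test finds a free path at an angle $\theta$, and the center of $D(\theta,\delta^*)$ is an optimal translation. ∎
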